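\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,hyperref}

\newtheorem*{thm-no-num}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\oB}{\overline{B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}
\title[The cohomology ring of the hyperelliptic mapping class groups]{The mod 2 cohomology ring of the hyperelliptic mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

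\begin{abstract}
We compute, by generators and relations, the mod $2$ cohomology rings of the mapping class groups of marked spheres and of the hyperelliptic mapping class groups of every genus. We deduce the integral cohomology ring of the mapping class group of genus two.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
\noindent
The hyperelliptic mapping class group $\Delta_g$ is the centralizer of a hyperelliptic involution in the mapping class group of a closed oriented surface of genus $g\geq 2$. For $g=2$ it is the whole mapping class group. Its cohomology is the ring of characteristic classes of hyperelliptic surface bundles, or equivalently the cohomology of the moduli stack $\mathcal H_g$ of smooth complex hyperelliptic curves. The quotient of $\Delta_g$ by the involution is $\Mod_{0,2g+2}$, where $\Mod_{0,n}$ denotes the mapping class group of the sphere with $n$ unordered marked points \cite{BH}.

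In positive degrees this cohomology is torsion, and its additive structure has been studied at length. In genus two only the primes $2$, $3$ and $5$ occur \cite{LW}, and Benson and Cohen found the three Poincar\'e series in \cite{BC}. Higher genera are studied in \cite{Coh,Kaw,BCP}. In particular, B\"odigheimer, Cohen and Peim computed $H^*(\Mod_{0,n};\FF)$ for even $n$ as a module over $H^*(B\SO(3);\FF)$; see \cite{CM,CP} for surveys. Presentations are known for the Chow ring of $\mathcal H_g$ \cite{Vis,EF,FV,DL}, but this ring has at most three generators and sees only a small part of the cohomology. To our knowledge, no presentation of the ring $H^*(\Delta_g;\FF)$ has been given for any $g\geq2$.

In this paper we determine this ring for every $g$. Let $\Lambda$ be the exterior algebra over $\FF$ on generators $y_{i,l}$, for $i\geq1$ and $l\geq0$, with degrees and \emph{weights}
\begin{align*}
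\deg y_{1,l}&=2^{l+1}, & \wt y_{1,l}&=2^l,\\
\deg y_{i,l}&=2^l(2^i-1), & \wt y_{i,l}&=2^{l+i-2}\qquad (i\geq2).
\end{align*}
We write $\Lambda_k$ and $\Lambda_{<k}$ for the spans of the monomials of weight $k$ and of weight less than $k$, and $\Lambda(k)$ for the quotient of $\Lambda$ by the monomials of weight greater than $k$.

\begin{thm-no-num}
Let $g\geq2$ and $k=\lfloor (g+1)/2\rfloor$.
\begin{enumerate}
\item If $g$ is even, $H^*(\Delta_g;\FF)$ is isomorphic to the subalgebra of
\[\Lambda(k)[w,z],\qquad \deg w=1,\quad \deg z=2,\]
generated by $\Lambda(k)$, $w$, $z^2$, $zw$ and $z\Lambda_k$.
\item If $g$ is odd, $H^*(\Delta_g;\FF)$ is isomorphic to the subalgebra of
\[\Lambda(k)[w,u,q,x]/(w^2,\,wq,\,w\Lambda_k),\qquad \deg(w,u,q,x)=(1,2,3,1),\]
generated by $\Lambda(k)$, $w$, $u$, $q$, $x^2$, $xq$ and $x\Lambda_k$.
\end{enumerate}
\end{thm-no-num}
\noindent
A complete list of relations is given in corollary \ref{cor:presentation}. For $g=2$ we obtain the subalgebra of $\FF[w,z,\alpha,\beta]/(\alpha,\beta)^2$ generated by $w,z^2,zw,\alpha,\beta,z\alpha,z\beta$, where $\deg\alpha=2$ and $\deg\beta=3$. Its Poincar\'e series is
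\[\frac{1+t^2+2t^3+t^4+t^5}{(1-t)(1-t^4)},\]
in agreement with \cite{BC}. In this case we also compute the cohomology ring with integer coefficients (theorem \ref{thm:integral}). Odd torsion for $g\geq3$ is not considered here.

The main step is the analogous result for the sphere.
\begin{thm-no-num}
For $k\geq1$, with $\deg(w,u,q)=(1,2,3)$, we have
\begin{align*}
H^*(\Mod_{0,4k};\FF)&\simeq\Lambda(k)[w,u,q]/(wq,\,w\Lambda_k),\\
H^*(\Mod_{0,4k+1};\FF)&\simeq\Lambda(k)[w,u]/(w^2,\,w\Lambda_k),\\
H^*(\Mod_{0,4k+2};\FF)&\simeq\Lambda(k)[w,u,q]/(wq,\,q\Lambda_k),\\
H^*(\Mod_{0,4k+3};\FF)&\simeq\Lambda(k)[w].
\end{align*}
\end{thm-no-num}

As in \cite{BCP}, we regard the cohomology of $\Mod_{0,n}$ as the $\SO(3)$-equivariant cohomology of a configuration space. The computations there go through spaces of sections. We work instead with subgroups of diagonal matrices, which admit constructions that are not equivariant for the whole group. The diagonal subgroup of $\SO(3)$ lets us add a free orbit to an invariant configuration, and this accounts for the weights. A maximal torus preserves the divisor of configurations through a given point, and this lets us solve the extension problems in passing from $\Mod_{0,2g+2}$ to $\Delta_g$.

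The technique of finding relations with subvarieties invariant only under the diagonal subgroup, and then returning to the whole group, is used for the Chow ring of $\mathcal H_g$ in \cite{DL}. Our splitting in section \ref{sec:torus} extends the device by which Di Lorenzo and Pirisi \cite{DLP} construct a cohomological invariant of degree $g+2$ from the leading coefficient of a binary form. The main external input is Fuks' computation of the mod $2$ cohomology ring of the braid groups \cite{Fuk}.

\subsection*{Description of contents}
In section \ref{sec:coverings} we introduce a multiplicative characteristic class of finite coverings and study configurations in the twice punctured plane. Section \ref{sec:sphere} collects the additive facts that we need on configurations in the sphere. In section \ref{sec:mod0n} we compute the cohomology ring of $\Mod_{0,n}$. The computation for $\Delta_g$ starts in section \ref{sec:torus} and is completed in section \ref{sec:end}. Section \ref{sec:integral} treats integer coefficients in genus two.

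Cohomology has coefficients in $\FF$ unless otherwise stated, and Euler and Chern classes are reduced mod $2$ accordingly. We write $C_n(M)$ for the space of $n$-element subsets of $M$, $X_{hG}$ for the Borel construction of a $G$-space $X$, and $\tr$ for the transfer of a finite covering.

\section{Preliminaries on finite coverings}\label{sec:coverings}
\noindent
In this section we define the classes from which our generators will be built, and we prove the property of configurations in a punctured plane that will produce the relations (proposition \ref{prop:filtration}).

\subsection{A multiplicative characteristic class}
Let $Y\to X$ be a covering of degree $n$, and let $r=(r_0,r_1,\dots)$ be a sequence of non-negative integers with $\sum 2^ir_i=n$. Let $X_r\to X$ be the covering whose fibre over $p$ is the set of partitions of $Y_p$ having $r_i$ blocks of cardinality $2^i$ for every $i$. On $X_r$ there is a real vector bundle $W_r$ of rank $\sum(2^i-1)r_i$, whose fibre is the space of real functions on $Y_p$ modulo those that are constant on each block.

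\begin{df}
With $e$ denoting the Euler class, we set
\[\Gamma(Y)=\sum_r\tr_{X_r/X}\bigl(e(W_r)\bigr)\,t_0^{r_0}t_1^{r_1}\cdots\ \in H^*(X)[t_0,t_1,\dots].\]
\end{df}
The polynomial $\Gamma(Y)$ commutes with pullback. For an equivariant covering it is defined by passing to Borel constructions. Its coefficients are transfer products of the classes $\gamma_{\ell,n}$ of \cite{GSS}, but we will only use the definition.

\begin{lm}\label{lm:mult}
We have $\Gamma(Y\sqcup Y')=\Gamma(Y)\Gamma(Y')$. If $Y$ is trivial of degree $n$, then $\Gamma(Y)=t_0^n$.
\end{lm}
\begin{proof}
The partitions in which some block meets both $Y$ and $Y'$ form an open and closed subset of $X_r$. There the characteristic function of $Y$ is a nowhere vanishing section of $W_r$, so the Euler class is zero. The other partitions are pairs consisting of a partition of $Y_p$ and one of $Y'_p$, and on them $W_r$ is the direct sum of the two corresponding bundles. The transfer of a product of classes from a fibre product is the product of their transfers, which gives the first claim. The second follows, since a covering of degree one has $\Gamma=t_0$.
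\end{proof}

The space $C_n(\CC)$ is divided into cells indexed by the ordered partitions $(n_1,\dots,n_d)$ of $n$. The cell with this index consists of the configurations that lie on $d$ vertical lines containing, from left to right, $n_1,\dots,n_d$ points. For a finitely supported sequence $\rho=(\rho_1,\rho_2,\dots)$ of non-negative integers put $\|\rho\|=\sum2^i\rho_i$.

\begin{thm}[Fuks \cite{Fuk}]\label{thm:fuks}
For $\|\rho\|\leq n$, the sum of the cells whose index has $\rho_i$ entries equal to $2^i$ for each $i\geq1$, and all other entries equal to $1$, is a Borel--Moore cycle. The Poincar\'e duals $\gamma_\rho$ of these cycles form a basis of $H^*(C_n(\CC))$. Setting $\gamma_\rho=0$ for $\|\rho\|>n$, we have
\[\gamma_\rho\gamma_{\rho'}=\prod_i\binom{\rho_i+\rho'_i}{\rho_i}\,\gamma_{\rho+\rho'}.\]
\end{thm}

Every configuration space carries a \emph{tautological covering}, whose fibre over a configuration is the set of its points.

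\begin{lm}\label{lm:fuks}
For the tautological covering of $C_n(\CC)$, the coefficient of $t_0^{n-\|\rho\|}t_1^{\rho_1}t_2^{\rho_2}\cdots$ in $\Gamma$ is $\gamma_\rho$.
\end{lm}
\begin{proof}
The real part defines a section of $W_r$. It is transverse to the zero section, because the real parts of the points vary independently. Its zero locus consists of the partitioned configurations in which each block lies on a vertical line. Outside the lower dimensional subset where two of these lines coincide, this locus maps homeomorphically onto the union of the cells that define $\gamma_\rho$.
\end{proof}

\subsection{Configurations in the twice punctured plane}
Let $P=\CC\setminus\{0,1\}$. The embedding $\iota:P\to P$, $a+ib\mapsto a+i\arctan b$, is isotopic to the identity. Define
\[\st:C_{j-1}(P)\longrightarrow C_j(P),\qquad E\longmapsto\iota(E)\cup\{2i\}.\]
For $1\leq r\leq j$ let $F^r\subset H^*(C_j(P))$ be the kernel of the pullback to $C_{r-1}(P)$ along an iterate of $\st$. For $r>j$ put $F^r=0$.

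\begin{prop}\label{prop:filtration}
We have $F^r\cdot F^{r'}\subset F^{r+r'}$, and every element of $F^1$ has square zero.
\end{prop}
The Betti numbers of $C_j(P)$ are known \cite{BCT}, but for the proof we need a basis that behaves well under products. Let $L_0=(-\infty,0)$ and $L_1=(1,\infty)$. Let $Z_{a,b}$ be the manifold of pairwise disjoint triples in
\[C_a(L_0)\times C_b(L_1)\times C_{j-a-b}(P).\]
Taking the union gives a proper immersion $Z_{a,b}\to C_j(P)$ of codimension $a+b$. Let $\eta_{a,b}$ be its cohomology class, with $\eta_{a,b}=0$ if $a+b>j$. We keep the notation $\gamma_\rho$ for the classes restricted from $C_j(\CC)$.

\begin{lm}\label{lm:basis}
The products $\eta_{a,b}\gamma_\rho$ with $a+b+\|\rho\|\leq j$ form a basis of $H^*(C_j(P))$, and the other products $\eta_{a,b}\gamma_\rho$ vanish. Moreover
\[\eta_{a,b}\,\eta_{a',b'}=\binom{a+a'}{a}\binom{b+b'}{b}\eta_{a+a',b+b'}.\]
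\end{lm}
\begin{proof}
Points on a half-line are ordered, so the first two members of a triple define a trivial covering of $Z_{a,b}$. By lemmas \ref{lm:mult} and \ref{lm:fuks}, the pullback of $\gamma_\rho$ to $Z_{a,b}$ is the class $\gamma_\rho$ of the third member. It vanishes if $\|\rho\|>j-a-b$, and then so does $\eta_{a,b}\gamma_\rho$, by the projection formula.

Let $\Sigma_d\subset C_j(P)$ be the closed set of configurations with at least $d$ points on $L_0\cup L_1$. Then
\[\Sigma_d\setminus\Sigma_{d+1}\simeq\coprod_{a+b=d}\mathbb R^d\times C_{j-d}\bigl(P\setminus(L_0\cup L_1)\bigr),\]
and $P\setminus(L_0\cup L_1)$ is homeomorphic to an open disc. Consider the Borel--Moore classes $\gamma_\rho\cap[Z_{a,b}]$ with $a+b=d$ and $\|\rho\|\leq j-d$, pushed forward to $\Sigma_d$. By theorem \ref{thm:fuks} they restrict to a basis of the Borel--Moore homology of $\Sigma_d\setminus\Sigma_{d+1}$. The long exact sequence of $\Sigma_{d+1}\subset\Sigma_d$ therefore breaks into short exact sequences, and descending induction on $d$ gives the basis.

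For the product formula, represent $\eta_{a',b'}$ using half-lines $L'_0,L'_1$ obtained by slightly rotating $L_0,L_1$ about their endpoints. The two immersions are now transverse. Their fibre product is the manifold of pairwise disjoint quintuples of configurations in $L_0,L'_0,L_1,L'_1,P$, of cardinalities $a,a',b,b'$ and $j-a-a'-b-b'$. Rotating the half-lines back gives a cobordism, proper over $C_j(P)$, to the manifold of such quintuples in $L_0,L_0,L_1,L_1,P$. The latter is a covering of $Z_{a+a',b+b'}$ of degree $\binom{a+a'}{a}\binom{b+b'}{b}$.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:filtration}]
We have $\st^*\gamma_\rho=\gamma_\rho$ by lemma \ref{lm:mult}. We also have $\st^*\eta_{a,b}=\eta_{a,b}$, because $\st$ is transverse to $Z_{a,b}$ and pulls it back to the corresponding manifold for $j-1$. Hence $F^r$ is spanned by the $\eta_{a,b}\gamma_\rho$ with $a+b+\|\rho\|\geq r$. Both claims follow from the two product formulas, since $\binom{2a}{a}$ is even for $a>0$.
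\end{proof}

\section{Equivariant cohomology of configurations in the sphere}\label{sec:sphere}
\noindent
From now on we write $C_n=C_n(S^2)$ and $G=\SO(3)$. We identify $S^2$ with $\CC\cup\{\infty\}$ and $G$ with a maximal compact subgroup of $\mathrm{PGL}_2(\CC)$. For $n\geq3$ the space $(C_n)_{hG}$ is a classifying space for $\Mod_{0,n}$ (see \cite{BCP}). Put
\[A_n=H^*_G(C_n),\qquad R=H^*(BG)=\FF[u,v],\]
where $u$ and $v$ are the second and third Stiefel--Whitney classes. Let $\Gamma\in A_n[t_0,t_1,\dots]$ be the polynomial of the tautological covering, and let $w\in A_n$ be the class of degree one given by the sign of its monodromy. The aim of this section is to describe $A_n$ as an $R$-module.

Let $D\subset C_n$ be the divisor of configurations containing $\infty$. Then $D\simeq C_{n-1}(\CC)$ and $C_n\setminus D=C_n(\CC)$.

\begin{lm}\label{lm:divisor}
Let $T$ be a compact torus, possibly trivial, acting on $S^2$ by rotations that fix $\infty$.
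\begin{enumerate}
\item For $X=D$ and $X=C_n\setminus D$, the $H^*(BT)$-module $H_T^*(X)$ is isomorphic to $H^*(BT)\otimes H^*(X)$ and is generated by the coefficients of $\Gamma$.
\item The sequence
\[0\to H_T^{*-2}(D)\to H_T^*(C_n)\to H_T^*(C_n\setminus D)\to0\]
is exact, and the image of the first map is the ideal generated by $[D]$.
\item $H_T^*(C_n,D)$ maps isomorphically onto the annihilator of $[D]$ in $H_T^*(C_n)$.
\end{enumerate}
\end{lm}
\begin{proof}
Part (1) follows from lemmas \ref{lm:mult} and \ref{lm:fuks} and the Leray--Hirsch theorem. In particular the restrictions from $C_n$ to $D$ and to $C_n\setminus D$ are surjective. Thus, if $i$ is the inclusion of $D$, the map $i^*$ is surjective and $i_*$ is injective. Parts (2) and (3) now follow from the formula $i_*i^*a=[D]a$.
\end{proof}

Suppose now that $n=2m$. We regard $C_n$ as an open subset of the projective space of binary forms of degree $n$, on which $\mathrm{PGL}_2(\CC)$ acts linearly by $M\cdot f=\det(M)^mf\circ M^{-1}$. This makes $\OO(1)$ an equivariant line bundle.

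\begin{lm}\label{lm:h}
We have $c_1(\OO(1))=w^2$ in $A_n$.
\end{lm}
\begin{proof}
The discriminant is an invariant trivialization of $\OO(2n-2)$ over $C_n$. Its square roots in $\OO(n-1)$ form the double covering with class $w$. Hence $\OO(n-1)$ is the complexification of the real line bundle with class $w$, so that $(n-1)c_1(\OO(1))=w^2$. Since $n-1$ is odd, we are done.
\end{proof}

The freeness in the next statement is due to \cite{BCP}.

\begin{prop}\label{prop:free}
For $n$ even, $A_n$ is a free $R$-module of rank
\[\dim H^*(C_n(\CC))+\dim H^*(C_{n-1}(\CC)),\]
and $A_n/(u,v,w^2)=H^*(C_n(\CC))$. For every homomorphism of compact Lie groups $K\to G$ we have $H_K^*(C_n)=A_n\otimes_RH^*(BK)$.
\end{prop}
\begin{proof}
The divisor $D$ is a hyperplane section, so $[D]=w^2$ in $H^*(C_n)$. By lemma \ref{lm:divisor} with $T$ trivial, $H^*(C_n)$ is spanned by the coefficients of $\Gamma$ and their products with $w^2$. These classes are equivariant, so the Leray--Hirsch theorem applies. The rank and the quotient are given by lemma \ref{lm:divisor}.(2).
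\end{proof}

\section{The cohomology ring of $\Mod_{0,n}$}\label{sec:mod0n}
\noindent
Let $n\geq4$ be even, and put $k=\lfloor n/4\rfloor$ and
\[q=w^3+uw+v\in A_n.\]
We may use $w,u,q$ in place of $w,u,v$ as polynomial variables. The goal of this section is the following result, from which we will also deduce the case of an odd number of points.

\begin{thm}\label{thm:sphere}
We have
\[A_{4k}=\Lambda(k)[w,u,q]/(wq,\,w\Lambda_k),\qquad A_{4k+2}=\Lambda(k)[w,u,q]/(wq,\,q\Lambda_k).\]
\end{thm}
We first restrict $\Gamma$ to the fixed locus of the diagonal subgroup of $G$. We then normalize it so that its coefficients land in the filtration of proposition \ref{prop:filtration}. The proof of the theorem comes after these two steps.

\subsection{Restriction to the diagonal subgroup}
Let $V\simeq(\ZZ/2)^2$ be the group of diagonal matrices in $G$, and let $a_1,a_2,a_3$ be its characters on the coordinate axes. Then
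\[S:=H^*(BV)=\FF[a_1,a_2,a_3]/(a_1+a_2+a_3).\]
The ring $R$ embeds in $S$, with $u=a_1a_2+a_1a_3+a_2a_3$ and $v=a_1a_2a_3$. Note that $a_i^3+ua_i+v=0$.

We will use the localization theorem \cite{Qui}: for a smooth $V$-manifold $X$, the restriction $H_V^*(X)\to H_V^*(X^V)$ becomes an isomorphism after inverting $v$. Together with proposition \ref{prop:free}, it shows that both maps in
\begin{equation}\label{eq:inj}
A_n\longrightarrow H_V^*(C_n)\longrightarrow S\otimes H^*(C_n^V)
\end{equation}
are injective.

The group $V$ has three orbits of cardinality two on $S^2$, namely the intersections $O_1,O_2,O_3$ with the axes, and it acts on $O_i$ through $a_i$. It acts freely on their complement. The quotient of this complement is a sphere with three punctures, which we identify with $P$. Therefore
\[C_n^V=\coprod_IE_I,\qquad E_I\simeq C_j(P),\qquad 2|I|+4j=n,\]
where $I\subset\{1,2,3\}$ records which orbits $O_i$ belong to the configuration. Let $Y_j\to C_j(P)$ be the $V$-equivariant covering of degree $4j$ whose fibre over a configuration is its preimage in $S^2$. Over $E_I$ the tautological covering is the disjoint union of $Y_j$ and the constant coverings $O_i$ for $i\in I$.

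\begin{lm}\label{lm:orbits}
In $V$-equivariant cohomology the following hold.
\begin{enumerate}
\item $\Gamma(O_i)=t_0^2+a_it_1$.
\item $\Gamma(Y_j)$ is a polynomial in $t_0^4,t_1^2,t_2,t_3,\dots$.
\item $\st^*\Gamma(Y_j)=(t_0^4+ut_1^2+vt_2)\,\Gamma(Y_{j-1})$.
\item The class $w$ restricts to $\sum_{i\in I}a_i$ on $E_I$.
\end{enumerate}
\end{lm}
\begin{proof}
Part (1) is immediate from the definition.

Let $X'\to X$ be an equivariant finite covering of a manifold on which $V$ acts trivially. The complement of the fixed locus is open and closed in $X'$, and its equivariant cohomology is $v$-power torsion by the localization theorem. The transfer is $S$-linear and $S\otimes H^*(X)$ has no $v$-torsion, so the transfer from this complement is zero. Thus only $V$-invariant partitions contribute to $\Gamma(Y_j)$. In such a partition the union of the blocks of a given size is a free $V$-set, so its cardinality is divisible by $4$. This proves (2).

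In the same way we compute $\Gamma$ of a single free orbit over a point. The invariant partitions are the partitions into cosets of a subgroup. The trivial subgroup contributes $t_0^4$. The kernel of $a_1$ contributes $a_2a_3t_1^2$, and similarly for the other two subgroups of order two. The whole group contributes $a_1a_2a_3t_2$. The sum is $t_0^4+ut_1^2+vt_2$. Since $\iota$ is isotopic to the identity, $\st^*Y_j$ is the disjoint union of $Y_{j-1}$ and a constant free orbit. So (3) follows from lemma \ref{lm:mult}.

Finally, the monodromy of $Y_j$ over $BV\times C_j(P)$ lies in the wreath product $V\wr\mathfrak S_j$, which acts on $4j$ points by even permutations. This gives (4).
\end{proof}

\subsection{The generators}
Introduce the variables
\[X_0=t_0^4,\qquad X_1=t_1^2,\qquad X_i=t_i\quad(i\geq2),\]
with weights $\wt X_0=\wt X_1=1$ and $\wt X_i=2^{i-2}$. Consider the terms of $\Gamma$ in which $t_1$ has even exponent. In these terms the exponent of $t_0$ is congruent to $n$ modulo $4$. Their sum, divided by $t_0^2$ when $n=4k+2$, is therefore a polynomial $\Gamma'(X_0,X_1,\dots)$. Put
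\[Q=\begin{cases}1+w^2X_1+(w^3+uw)X_2&\text{if }n=4k,\\ 1+qX_2&\text{if }n=4k+2.\end{cases}\]

\begin{df}
We set
\[\Phi=Q^{-1}\cdot\Gamma'(1+uX_1+vX_2,\,X_1,\,X_2,\dots)\in A_n[[X_1,X_2,\dots]],\]
and we define $y_{i,l}\in A_n$ as the coefficient of $X_i^{2^l}$ in $\Phi$.
\end{df}
The coefficient of $X_1^{\rho_1}X_2^{\rho_2}\cdots$ in $\Phi$ has degree $2\rho_1+\sum_{i\geq2}(2^i-1)\rho_i$. So $y_{i,l}$ has the degree assigned to it in the introduction, and the weight assigned to it there is that of $X_i^{2^l}$.

\begin{lm}\label{lm:weight}
On every component $E_I\simeq C_j(P)$, the class $y_{i,l}$ restricts to an element of $S\otimes F^r$, where $r=\wt y_{i,l}$.
\end{lm}
\begin{proof}
By lemma \ref{lm:orbits}.(2), $\Gamma(Y_j)$ is a polynomial in $X_0,X_1,\dots$, homogeneous of weight $j$. Let $\Phi_j$ be obtained from it by the substitution $X_0=1+uX_1+vX_2$. Then $\Phi_j$ contains only monomials of weight at most $j$. By lemma \ref{lm:orbits}.(3) we have $\st^*\Phi_j=\Phi_{j-1}$. It follows that the coefficient in $\Phi_j$ of a monomial of weight $r\geq1$ lies in $S\otimes F^r$. So it suffices to show that $\Phi$ restricts to $\Phi_j$.

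On $E_I$ we have $\Gamma=\prod_{i\in I}(t_0^2+a_it_1)\cdot\Gamma(Y_j)$. Keeping the terms that are even in $t_1$, we find $\Gamma'=Q_I\cdot\Gamma(Y_j)$, where, up to a permutation of the indices, $Q_I$ is as follows:
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c|c|l}
n&I&j&w&q&Q_I\\ \hline
4k&\emptyset&k&0&v&1\\
4k&\{1,2\}&k-1&a_3&0&X_0+a_1a_2X_1\\
4k+2&\{1\}&k&a_1&0&1\\
4k+2&\{1,2,3\}&k-1&0&v&X_0+uX_1
\end{array}
\end{equation}
The table also lists the restrictions of $w$ and $q$. We have $u+a_1a_2=a_3^2$. So after the substitution the second entry of the last column becomes $1+a_3^2X_1+vX_2$, and the fourth becomes $1+vX_2$. In all four cases we obtain the restriction of $Q$ to $E_I$, as required.
\end{proof}

\subsection{The relations}
\begin{proof}[Proof of theorem \ref{thm:sphere}]
We check the relations on each $E_I$, which is enough by the injectivity of \eqref{eq:inj}. Table \eqref{eq:table} gives $wq=0$. By lemma \ref{lm:weight} and proposition \ref{prop:filtration} we have $y_{i,l}^2=0$, and a monomial $\mu$ in the $y_{i,l}$ vanishes on $E_I$ whenever $\wt\mu>j$. Hence $\mu=0$ if $\wt\mu>k$. If $\wt\mu=k$, then $\mu$ can be non-zero only on the components with $j=k$. On these components $w=0$ when $n=4k$, and $q=0$ when $n=4k+2$. We thus obtain a homomorphism of $R$-algebras from the ring in the statement to $A_n$.

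Next we prove that it is surjective. In $A_n/(u,v,w^2)=H^*(C_n(\CC))$ we have $Q=1$, and the substitution becomes $X_0=1$. Let $\mathbf e_i$ be the sequence with a single $1$ in position $i$. By lemma \ref{lm:fuks},
\[y_{1,l}\longmapsto\gamma_{2^{l+1}\mathbf e_1},\qquad y_{i,l}\longmapsto\gamma_{2^l\mathbf e_i}\quad(i\geq2).\]
Also $w$ maps to $\gamma_{\mathbf e_1}$, the only non-zero class of degree one. By theorem \ref{thm:fuks}, every $\gamma_\rho$ is the product of the classes $\gamma_{2^l\mathbf e_i}$ given by the binary expansions of the $\rho_i$. Surjectivity follows from the graded Nakayama lemma.

It remains to compare ranks. Binary expansions also show that, for every $N$, the dimension of $H^*(C_N(\CC))$ is the number of pairs $(\epsilon,\mu)$, with $\epsilon\in\{0,1\}$ and $\mu$ a monomial of $\Lambda$, such that $2\epsilon+4\wt\mu\leq N$. Put $d=\dim\Lambda_{<k}$ and $d'=\dim\Lambda_k$. For $N=4k-1,4k,4k+1,4k+2$ this number is respectively
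\[2d,\qquad 2d+d',\qquad 2d+d',\qquad 2d+2d'.\]
By proposition \ref{prop:free}, $A_{4k}$ has rank $4d+d'$ and $A_{4k+2}$ has rank $4d+3d'$. The ring in the statement is the direct sum of $\Lambda_{<k}\otimes R[w]/(wq)$ and either $\Lambda_k\otimes R[w]/(w)$ or $\Lambda_k\otimes R[w]/(q)$. As $q$ is monic of degree $3$ in $w$, this is a free $R$-module of the same rank as $A_n$. A surjection between free modules of the same finite rank is an isomorphism.
\end{proof}

\begin{cor}
For $n=2m\geq4$ we have $A_{n+1}\simeq A_n/(v,\,w^2+mu)$. Explicitly,
\[A_{4k+1}\simeq\Lambda(k)[w,u]/(w^2,\,w\Lambda_k),\qquad A_{4k+3}\simeq\Lambda(k)[w].\]
\end{cor}
\begin{proof}
Let $T=\SO(2)$ be the stabilizer of $\infty$. The total space of the $S^2$-bundle $(C_{n+1})_{hT}\to(C_{n+1})_{hG}$ contains the divisor $C_n(\CC)_{hT}$, which is the tautological covering of the base. This covering has odd degree. Hence $A_{n+1}\to H_T^*(C_n(\CC))$ is injective, and the class of the divisor is non-zero on the fibres. By Leray--Hirsch, the Poincar\'e series of $H_T^*(C_{n+1})$ is $1+t^2$ times that of $A_{n+1}$.

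By lemma \ref{lm:divisor} it is also $1+t^2$ times that of $H_T^*(C_n(\CC))$, because $C_{n+1}(\CC)$ and $C_n(\CC)$ have the same Betti numbers. Therefore
\[A_{n+1}\simeq H_T^*(C_n(\CC))=H_T^*(C_n)/([D]).\]
We have $H_T^*(C_n)=A_n/(v)$. The equation $f(1,0)$ of $D$ has weight $\pm m$ under $T$, so $[D]=w^2+mu$ by lemma \ref{lm:h}.
\end{proof}

\section{The cohomology ring of $\Delta_g$: a splitting over the torus}\label{sec:torus}
\noindent
In this section we write $H^*(\Delta_g)$ as an extension of two modules known from theorem \ref{thm:sphere}. We then split the corresponding extension for a maximal torus (proposition \ref{prop:theta}).

Let $n=2g+2$, and let $U$ be the space of complex binary forms of degree $n$ with distinct roots. By \cite{AV} we have
\[\mathcal H_g\simeq\begin{cases}[U/\mathrm{GL}_2],\quad M\cdot f=\det(M)^gf\circ M^{-1},& g\text{ even},\\ [U/\mathrm{PGL}_2\times\mathbb G_m],\quad (M,\lambda)\cdot f=\lambda^{-2}\det(M)^{g+1}f\circ M^{-1},& g\text{ odd}.\end{cases}\]
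The orbifold $\mathcal H_g$ is the quotient by $\Delta_g$ of the Teichm\"uller space of the sphere with $n$ marked points, which is contractible. Hence
\[H:=H^*(\Delta_g)=H_K^*(U),\]
where $K=\mathrm U(2)$ for $g$ even and $K=G\times\mathrm U(1)$ for $g$ odd.

Put $B=H_K^*(C_n)$. Let $c$ be the second Chern class of $\mathrm U(2)$ if $g$ is even, and the first Chern class of $\mathrm U(1)$ if $g$ is odd. The homomorphism $\mathrm U(2)\to G$ pulls $u$ back to $c_1$ and $v$ back to $0$. The space $U$ is the complement of the zero section in an equivariant line bundle $\mathcal L$ on $C_n$, equal to $\OO(-1)\otimes\det^{-1}$ for $g$ even and to $\OO(-1)\otimes\lambda^{-2}$ for $g$ odd. Let $\kappa=c_1(\mathcal L)$. Proposition \ref{prop:free} and lemma \ref{lm:h} give
\begin{equation}\label{eq:B}
\begin{array}{lll}
B=(A_n/(v))[c],&\kappa=w^2+u&\text{for $g$ even},\\
B=A_n[c],&\kappa=w^2&\text{for $g$ odd}.
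\end{array}
\end{equation}
With $\oB=B/(\kappa)$, the Gysin sequence of $\mathcal L$ becomes the exact sequence of $B$-modules
\begin{equation}\label{eq:gysin}
0\longrightarrow\oB\longrightarrow H\stackrel{\partial}{\longrightarrow}\Ann_B(\kappa)\longrightarrow0,
\end{equation}
in which $\partial$ lowers degrees by one.

Let $T\subset K$ be the maximal torus that fixes $0$ and $\infty$, and put $B_T=H_T^*(C_n)$. The torus multiplies the coefficient $f(1,0)$ by the square of a character $\chi$. Indeed, we can take
\[\chi(\mathrm{diag}(b_1,b_2))=(b_1b_2)^{g/2}b_1^{-g-1},\qquad \chi(\mathrm{diag}(b,1),\lambda)=\lambda^{-1}b^{-(g+1)/2}\]
for $g$ even and $g$ odd respectively. Let $\xi=c_1(\chi)\in H^2(BT)$.

\begin{prop}\label{prop:theta}
There is a $B_T$-linear map $\theta:\Ann_{B_T}(\kappa)\to H_T^*(U)$, raising degrees by one, such that
\[\partial\theta(a)=a,\qquad\theta(a)\theta(b)=\xi ab,\qquad\Sq^1\theta(a)=\xi a+\theta(\Sq^1a).\]
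\end{prop}
\begin{proof}
The coefficient $f(1,0)$ is an invariant section of $\mathcal L^{-1}\otimes\chi^2$ that vanishes transversally along $D$. So $[D]=\kappa$ in $B_T$, and lemma \ref{lm:divisor}.(3) identifies $\Ann_{B_T}(\kappa)$ with $H_T^*(C_n,D)$.

Let $N$ be an invariant open tubular neighbourhood of $D$, and put $C^\circ=C_n\setminus D$ and $N^\circ=N\setminus D$. By excision,
\[H_T^*(C_n,D)=H_T^*(C^\circ,N^\circ),\qquad H_T^*(U,U|_D)=H_T^*(U|_{C^\circ},U|_{N^\circ}).\]
In particular $H_T^*(U,U|_D)$ is a module over $H_T^*(U|_{C^\circ})$.

The equation $y^2=f(1,0)$, with $T$ acting on $y$ through $\chi$, defines an equivariant double covering of $U|_{C^\circ}$. Let $s\in H_T^1(U|_{C^\circ})$ be its class. The associated real line bundle has complexification $\chi$, so $s^2=\xi$. The covering is non-trivial on each fibre $\CC^*$, so $\partial s=1$.

Given $a\in H_T^*(C_n,D)$, pull it back to $H_T^*(U,U|_D)$, multiply it by $s$, and let $\theta(a)$ be the image of the product in $H_T^*(U)$. This is $B_T$-linear. The three formulas follow from the identities $\partial(sa)=a$, $(sa)(sb)=s^2ab$ and $\Sq^1(sa)=s^2a+s\,\Sq^1a$ in relative cohomology.
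\end{proof}

\section{The cohomology ring of $\Delta_g$: end of the computation}\label{sec:end}
\noindent
We now pass from $T$ back to $K$ and prove the main theorem. Recall that $k=\lfloor n/4\rfloor=\lfloor(g+1)/2\rfloor$. By \eqref{eq:B} and theorem \ref{thm:sphere},
\[\oB=\begin{cases}\Lambda(k)[w,c]&\text{for $g$ even},\\ \Lambda(k)[w,u,q,c]/(w^2,\,wq,\,w\Lambda_k)&\text{for $g$ odd}.\end{cases}\]
Put $e=w$ for $g$ even and $e=q$ for $g$ odd, and let $J\subset\oB$ be the ideal $(e,\Lambda_k)$.

\begin{thm}\label{thm:main}
The ring $H^*(\Delta_g)$ is isomorphic, as a graded $\oB$-algebra, to the subalgebra $\oB\oplus J\sqrt c$ of $\oB[\sqrt c\,]$.
\end{thm}
This is the first theorem of the introduction, where $\sqrt c$ is called $z$ for $g$ even and $x$ for $g$ odd. For even genus the restriction to $T$ is split injective, and the proof is short.

\begin{proof}[Proof of theorem \ref{thm:main} for $g$ even]
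In $B$ we have $q=w\kappa$, so that
\[B=\Lambda(k)[w,\kappa,c]/(w^2\kappa,\,w\kappa\Lambda_k).\]
Thus $\Ann_B(\kappa)=(w^2,w\Lambda_k)$, and this ideal maps isomorphically onto $wJ\subset\oB$. Multiplication by $w$ is injective on both ends of \eqref{eq:gysin}, hence also on $H$.

Exactly one of the two exponents of $\chi$ is odd. The projective bundle formula therefore gives
\[B_T=B\oplus\xi B,\qquad H_T^*(U)=H\oplus\xi H,\qquad\xi^2=u\xi+c.\]
For $a\in\Ann_B(\kappa)$ write $\theta(a)=\theta_0(a)+\xi\theta_1(a)$ with $\theta_i(a)\in H$. Then $\theta_0$ is a $B$-linear section of $\partial$ in \eqref{eq:gysin}.

Put $\zeta=\theta_0(w^2)$ and $\zeta'=\theta_1(w^2)$. Since $u=w^2$ in $H$, the identity $\theta(w^2)^2=\xi w^4$ reads
\[\zeta^2+c\,\zeta'^2+\xi w^2\zeta'^2=\xi w^4.\]
It follows that $\zeta'^2=w^2$ and $\zeta^2=cw^2$. So $z=\zeta/w\in H[w^{-1}]$ is a square root of $c$, and it defines a homomorphism $\oB[\sqrt c\,]\to H[w^{-1}]$.

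Let $b\in J$, and let $a\in\Ann_B(\kappa)$ be the element that maps to $wb$. By linearity,
\[w^2\theta_0(a)=\theta_0(w^2a)=a\zeta=w^2bz.\]
Hence $\theta_0(a)=bz$. Our homomorphism thus maps $\oB\oplus J\sqrt c$ bijectively onto $\oB\oplus\theta_0(\Ann_B(\kappa))=H$.
\end{proof}

We record for later use that $\Sq^1\theta(w^2)=\xi w^2$ by proposition \ref{prop:theta}. Since $\Sq^1\xi=0$, this gives $\Sq^1\zeta=0$. Extending the derivation $\Sq^1$ to $H[w^{-1}]$, we obtain
\begin{equation}\label{eq:sq}
\Sq^1z=wz.
\end{equation}

For odd genus the restriction to $T$ kills $v$, so it is not injective. We first find a submodule of $H$ on which products can be computed directly.

\begin{lm}\label{lm:M}
Let $g$ be odd. There is a graded $B$-submodule $M\subset H$ such that $wM=0$, the sequence
\begin{equation}\label{eq:M}
0\longrightarrow w\oB\longrightarrow M\stackrel{\partial}{\longrightarrow}\Ann_B(w)\longrightarrow0
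\end{equation}
is exact, and $mm'=c\cdot\partial m\cdot\partial m'$ for all $m,m'\in M$.
\end{lm}
\begin{proof}
Let $p:\widetilde C\to C_n$ be the double covering with class $w$. Its pullback to $U$, also denoted by $p$, is
\[\widetilde U=\{(f,\delta):\delta^2=\mathrm{disc}(f)\},\]
where $K$ acts on $\delta$ through $\lambda^{-2(n-1)}$. The equation $y^2=\delta$, with $K$ acting on $y$ through $\lambda^{-(n-1)}$, defines an equivariant double covering of $\widetilde U$. Let $x\in H_K^1(\widetilde U)$ be its class.

Since $n-1$ is odd, we have $x^2=c$. Along a fibre of $\widetilde U\to\widetilde C$ the function $\delta$ is homogeneous of degree $n-1$, so $\partial x=1$. The class $x$ is invariant under the deck transformation of $p$, because the coverings $y^2=\delta$ and $y^2=-\delta$ are isomorphic.

We claim that $\tr(x)=w$. Through the discriminant, both $p$ and $x$ are pulled back from the double covering
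\[B\bigl(\ZZ/2(n-1)\bigr)\longrightarrow B\bigl(\ZZ/4(n-1)\bigr)=(\CC^*)_{h\mathrm U(1)}.\]
The transfer of this covering on $H^1$ is dual to the doubling map of $\ZZ/4(n-1)$ onto its subgroup of index two. It therefore sends the non-zero class to the non-zero class, and the latter pulls back to $w$.

Define the $B$-linear map $\psi:H_K^*(\widetilde C)\to H$ by $\psi(a)=\tr(xa)$, and let $M$ be its image. We have $wM=0$ because $p^*w=0$. The map $\partial$ commutes with transfers, so $\partial\psi(a)=\tr(a)$. By the Gysin sequence of a double covering, $\tr:H_K^*(\widetilde C)\to B$ has image $\Ann_B(w)$ and kernel $p^*B$. As $\psi(p^*b)=wb$, the sequence \eqref{eq:M} is exact. Finally, the invariance of $x$ gives $p^*\psi(b)=x\cdot p^*\tr(b)$, whence
\[\psi(a)\psi(b)=\tr\bigl(x^2a\cdot p^*\tr(b)\bigr)=c\,\tr(a)\tr(b).\qedhere\]
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main} for $g$ odd]
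In $B=\Lambda(k)[w,u,q,c]/(wq,w\Lambda_k)$ we have
\[\Ann_B(w)=\Ann_B(w^2)=(q,\Lambda_k).\]
This ideal maps isomorphically onto $J\subset\oB$, and we identify the two. It suffices to split \eqref{eq:M} as a sequence of graded $B$-modules. Indeed, if $\nu:J\to M$ is a section, then $H=\oB\oplus\nu(J)$ by \eqref{eq:gysin}, and $\nu(a)\nu(b)=cab$ by lemma \ref{lm:M}.

We have $B_T=B/(v)$, and $v=q+uw$ in $\oB$. Hence the kernel of $\partial$ on $H_T^*(U)$ is
\[\oB_T=B_T/(w^2)=\Lambda(k)[w,u,c]/(w^2,\,w\Lambda_k).\]
Restriction to $T$ induces an isomorphism $w\oB\to w\oB_T$, since both sides are equal to $w\cdot\Lambda_{<k}\otimes\FF[u,c]$. Moreover
\[\Ann_{\oB_T}(w)=w\oB_T\oplus\bigl(\Lambda_k\otimes\FF[u,c]\bigr),\]
and both summands are ideals of $\oB_T$.

For $m\in M$ consider the class
\[m|_T-\theta\bigl((\partial m)|_T\bigr).\]
It lies in $\oB_T$ by proposition \ref{prop:theta}. It depends $B$-linearly on $m$, so it is killed by $w$. Its component in $w\oB_T\simeq w\oB$ defines a $B$-linear map $M\to w\oB$ that preserves degrees and is the identity on $w\oB$. This splits \eqref{eq:M}.
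\end{proof}

\begin{cor}\label{cor:presentation}
Let $\mu,\mu'$ range over the monomials of $\Lambda$ of weight $k$. The $\oB$-algebra $H^*(\Delta_g)$ is generated by classes $\zeta$ and $\nu_\mu$, with defining relations
\[\zeta^2=ce^2,\qquad\zeta\nu_\mu=ce\mu,\qquad\nu_\mu\nu_{\mu'}=0,\qquad\mu\zeta=e\nu_\mu,\qquad y_{i,l}\nu_\mu=0,\]
together with $w\zeta=w\nu_\mu=0$ when $g$ is odd.
\end{cor}
\begin{proof}
The classes $\zeta=e\sqrt c$ and $\nu_\mu=\mu\sqrt c$ satisfy these relations. Let $R'=\FF[w,c]$ for $g$ even and $R'=\FF[u,q,c]$ for $g$ odd. The relations reduce any polynomial in $\zeta$ and the $\nu_\mu$ to an element of $\oB$ plus an $R'$-linear combination of the $\nu_\mu$ and of the $\mu''\zeta$, where $\mu''$ is a monomial of weight less than $k$. The elements $\mu$ and $\mu''e$ form an $R'$-basis of $J$, so there are no further relations.
\end{proof}

\section{Integral cohomology in genus two}\label{sec:integral}
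\noindent
In this last section we determine the integral cohomology ring of $\Delta_2$, that is, of the moduli stack $\mathcal M_2$. Let $\lambda_1$ and $\lambda_2$ be the integral Chern classes of the Hodge bundle.

\begin{thm}\label{thm:integral}
The ring $H^*(\Delta_2;\ZZ)$ is generated by $\lambda_1,\lambda_2$, by classes $\delta_i$ of degree $i$ for $3\leq i\leq6$, and by two classes $\omega,\varepsilon$ of degree $5$. As a graded commutative ring it has the defining relations
\begin{gather*}
10\lambda_1=0,\qquad2\lambda_1^2=24\lambda_2,\qquad2\omega=2\delta_i=3\varepsilon=0,\\
\delta_i\delta_j=\varepsilon^2=0,\qquad\omega^2=5\lambda_1^3\lambda_2,\\
\omega\delta_3=\lambda_1\delta_6,\qquad\omega\delta_4=\lambda_1^2\delta_5,\qquad\omega\delta_5=\lambda_1\lambda_2\delta_4,\qquad\omega\delta_6=\lambda_1^2\lambda_2\delta_3.
\end{gather*}
\end{thm}

We use two known results. By \cite{Vis}, the first two relations hold in the Chow ring of $\mathcal M_2$, hence in cohomology, and the Hodge bundle corresponds to the standard representation of $\mathrm{GL}_2$. Thus $\lambda_1$ and $\lambda_2$ reduce mod $2$ to $w^2$ and $z^2$. By \cite{LW,BC}, the groups $H^i(\Delta_2;\ZZ)$ for $i>0$ are finite, with torsion only at $2$, $3$ and $5$, and the Poincar\'e series mod $3$ and mod $5$ are
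\begin{equation}\label{eq:odd}
\frac{1+t^3+t^4+t^5}{1-t^4}\qquad\text{and}\qquad\frac1{1-t}.
\end{equation}

We start with the action of $\Sq^1$. Put $\alpha=y_{1,0}$ and $\beta=y_{2,0}$. By theorem \ref{thm:main},
\[H=H'\oplus\FF[w,z]\alpha\oplus\FF[w,z]\beta,\]
where $H'$ is the free $\FF[w^2,z^2]$-module with basis $1,w,wz,w^2z$.

\begin{lm}\label{lm:bock}
The homology of $(H,\Sq^1)$ has as a basis the classes $z^{2j}$ and $wz^{2j+1}$ for $j\geq0$. The image of $\Sq^1$ is free over $\FF[w^2,z^2]$, with basis $w^2$, $w^3z$ and $\Sq^1(f\alpha)$ for $f\in\{1,w,z,wz\}$.
\end{lm}
\begin{proof}
In $A_6$ we have $(\Sq^1\alpha)^2=\Sq^2(\alpha^2)=0$. The ring $A_6/(\alpha,\beta)=\FF[w,u,q]/(wq)$ is reduced, so $\Sq^1\alpha$ is a linear combination of $\beta$ and $w\alpha$.

Pull back to $C_4(\CC)$ by adding two distant points. There $\alpha$ spans $H^2$, $w\alpha$ vanishes, and $\beta$ becomes $\gamma_{\mathbf e_2}\neq0$. By lemma \ref{lm:fuks} the last class is $w_3$ of the permutation bundle. Wu's formula $\Sq^1w_2=w_1w_2+w_3$ shows that $\Sq^1$ is non-zero on $H^2(C_4(\CC))$. Hence $\Sq^1\alpha$ is $\beta$ or $\beta+w\alpha$.

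It follows that the subcomplex $\FF[w,z]\alpha\oplus\FF[w,z]\beta$ is acyclic, and that $\Sq^1$ maps $\FF[w,z]\alpha$ isomorphically onto its cycles. On $H'$, formula \eqref{eq:sq} shows that $\Sq^1$ kills $1$ and $wz$, and sends $w$ to $w^2$ and $w^2z$ to $w^3z$. As $\Sq^1$ is linear over $\FF[w^2,z^2]$, the lemma follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:integral}]
Let $\mathfrak b:H^i(\Delta_2;\FF)\to H^{i+1}(\Delta_2;\ZZ)$ be the Bockstein homomorphism, and set
\[\omega=\mathfrak b(w^2z),\quad\delta_3=\mathfrak b(\alpha),\quad\delta_4=\mathfrak b(w\alpha),\quad\delta_5=\mathfrak b(z\alpha),\quad\delta_6=\mathfrak b(wz\alpha).\]
The class $\varepsilon$ will be chosen below. It suffices to prove the theorem after localizing at each prime. At primes greater than $5$ both rings are concentrated in degree zero.

\emph{The prime $2$.} By lemma \ref{lm:bock} and the Bockstein spectral sequence, there is exactly one cyclic summand of order greater than $2$ in each degree $4j>0$, and there is none in the other positive degrees. The number of summands of order $2$ in degree $i$ is the dimension $b_i$ of the image of $\Sq^1$ in that degree. Counting dimensions, the image of reduction mod $2$ is $\FF[z^2]\oplus\operatorname{im}\Sq^1$. Hence the $2$-local cohomology is spanned by the powers of $\lambda_2$ and by the products of $\lambda_1,\omega,\delta_3,\dots,\delta_6$ with monomials in $\lambda_1,\lambda_2$. These products are killed by $2$, and Vistoli's relations give $8\lambda_2=0$.

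Let $\eta$ be a primitive eighth root of unity. The automorphism $(x,y)\mapsto(\eta^2x,\eta y)$ of the curve $y^2=x^5-x$ acts on holomorphic differentials with eigenvalues $\eta$ and $\eta^3$. So $\lambda_2^j$ restricts to a generator of $H^{4j}(\ZZ/8;\ZZ)$, and it has order exactly $8$. Therefore, for $i>0$, the $2$-primary part of $H^i(\Delta_2;\ZZ)$ has order $2^{b_i+3}$ if $4\mid i$, and $2^{b_i}$ otherwise.

In particular $\mathfrak b(w)=5\lambda_1$, the only element of order two in degree two. The multiplicative relations now follow from the formula $\mathfrak b(a)\cdot h=\mathfrak b(a\bar h)$, where $\bar h$ is the reduction of the integral class $h$. Indeed $\bar\omega=w^3z$, so
\[\omega^2=\mathfrak b(w^5z^2)=5\lambda_1^3\lambda_2,\qquad\omega\,\mathfrak b(f\alpha)=\mathfrak b(w^3zf\alpha),\]
and the second identity gives the four products $\omega\delta_i$. Also $\delta_i\delta_j=0$, because $(\alpha,\beta)^2=0$.

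The $2$-localization of the presented ring thus surjects onto the $2$-local cohomology. Its relations show that it is spanned by the classes listed above, and that it satisfies the same upper bounds on their orders. By lemma \ref{lm:bock}, its order in each positive degree is at most that of the cohomology group. So the surjection is an isomorphism.

\emph{The prime $3$.} Here the presented ring is $\ZZ_{(3)}[\lambda_2,\varepsilon]/(3\lambda_2,3\varepsilon,\varepsilon^2)$. By \eqref{eq:odd} and universal coefficients, the $3$-local cohomology in positive degrees is cyclic and non-zero in degrees $4j$ and $4j+1$ for $j\geq1$, and it is zero otherwise. The automorphism of order three of $y^2=x^6-1$ that rescales $x$ fixes no non-zero holomorphic differential. So $\lambda_2^j$ is non-zero mod $3$ and generates the group in degree $4j$. Vistoli's relations give $3\lambda_2=0$.

After inverting $2$, the cohomology of $\Delta_2$ is that of $(C_6)_{h\mathrm{SU}(2)}$. The space $C_6$ is an affine variety of dimension $6$, so its cohomology vanishes above degree $6$. The Gysin sequence of the $S^3$-bundle $C_6\to(C_6)_{h\mathrm{SU}(2)}$ then shows that multiplication by its Euler class is bijective from degree $i$ to degree $i+4$ for all $i\geq4$. This class must be $\pm\lambda_2$. Hence a generator $\varepsilon$ of the $3$-primary part in degree $5$ has order $3$, and $\lambda_2^{j-1}\varepsilon$ generates in degree $4j+1$. Graded commutativity gives $\varepsilon^2=0$.

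\emph{The prime $5$.} Here the presented ring is $\ZZ_{(5)}[\lambda_1]/(5\lambda_1)$. By \eqref{eq:odd}, the $5$-local cohomology is cyclic in even degrees and zero in odd degrees. An automorphism of order five of $y^2=x^5-1$ acts on holomorphic differentials with non-trivial determinant. So $\lambda_1^j$ is non-zero mod $5$ and generates the group in degree $2j$. For $j>0$ it has order $5$, because $10\lambda_1=0$.
\end{proof}

\end{document}
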